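\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Main Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nR}{\mathrm{R}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Spun}{Spun}
\DeclareMathOperator{\Tube}{Tube}

\begin{document}

\title[The reduced peripheral system of links]{A short proof of the characterization of the reduced peripheral system of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor's reduced peripheral system is a link-homotopy invariant which ceases to be complete at four components. Audoux and Meilhan showed that it classifies links up to self-virtualization, and also up to ribbon link-homotopy of their spun solid tori in $4$--space. We give a short proof of this theorem. The diagrammatic part follows from a single relabelling lemma, and the topological part avoids the injectivity of the enhanced Tube map.
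\end{abstract}

\maketitle

\section*{Introduction}

By the work of Waldhausen \cite{Wald}, a link in $S^3$ can be recovered from its group once a meridian and a longitude are specified for each component. Milnor \cite{Milnor} adapted these data to \emph{link-homotopy}, where each component may cross itself but not the others. He made the normal closure $N_i$ of the $i$th meridian abelian, and retained the $i$th longitude only modulo $N_i$. The outcome is the \emph{reduced peripheral system}. It determines the link-homotopy class when there are at most three components, but Hughes \cite{Hughes} found that it fails to do so with four. The classification required other tools, due to Levine \cite{Levine} for four components and to Habegger and Lin \cite{HL} in general.

Audoux and Meilhan identified what Milnor's invariant does classify. The purpose of this note is to give a simpler proof of their result.

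\begin{theo*}[\cite{AM}]
For two oriented links $L$ and $L'$ in $S^3$, these three conditions are equivalent:
\begin{itemize}
\item[i.] their reduced peripheral systems are equivalent;
\item[ii.] their diagrams, regarded as welded diagrams, are $\sv$--equivalent;
\item[iii.] the ribbon solid tori $\Spun^\bullet(L)$ and $\Spun^\bullet(L')$ are ribbon link-homotopic.
\end{itemize}
\end{theo*}

All terms are defined below. We prove the cycle $\mathrm{i}\Rightarrow\mathrm{ii}\Rightarrow\mathrm{iii}\Rightarrow\mathrm{i}$.

Condition ii allows self-crossings to be made virtual. To derive it from i, the proof in \cite{AM} first brings the diagrams into a sorted form and deduces a presentation of the reduced group on $n$ generators. It then gives separate diagrammatic procedures for conjugating a peripheral pair, for changing a longitude within its coset, and for each type of relator; one type is taken from \cite{ABMW}, and another needs a second round of rewriting. We replace all of this by Lemma \ref{lem:relabel}: \emph{in any diagram, the word read along a piece of the $i$th component matters only through its class in the reduced group modulo $N_i$}. The lemma is easy because killing $N_i$ kills the Wirtinger relations along that component, so that the remaining relations do not involve the word being changed. Since one meridian per component generates the reduced group, the lemma turns both links into one and the same diagram.

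Condition iii concerns immersed solid tori in $4$--space. In \cite{AM}, it is related to ii through the injectivity of an enhanced Tube map, whose proof is left as an adaptation of earlier work of Audoux. This requires reading a diagram off arbitrary ribbon solid tori and following it along a deformation; see \cite{Aud}, and the paper of Dancso and Malliaras Gavrielatos \cite{DM}, which carries this out for generalized ribbon isotopy. We use only the easy direction, from diagrams to solid tori. We then go from iii back to i by applying van Kampen's theorem to the complement of the boundary tori.

Several ingredients are borrowed. The encoding of diagrams by labelled graphs, with the moves of Lemma \ref{lem:moves}, is that of Audoux, Meilhan and Yasuhara \cite{AMYg}, who extended $\mathrm{i}\Leftrightarrow\mathrm{ii}$ to welded graphs; other extensions are in \cite{AMYk,Col}. Lemma \ref{lem:relabel} is a welded analogue of Milnor's theorem that a component matters, up to link-homotopy, only through its class in the reduced group of the other components \cite{Milnor}. Realizing commutation relations by self-crossings is an idea of \cite{Milnor,ABMW}. Section \ref{sec:tube} follows Satoh's construction \cite{Satoh}, as presented in \cite{Aud,AM,DM}. The invariance in Proposition \ref{prop:inv} goes back to Casson's study of finger moves \cite{Casson}, and is treated diagrammatically in \cite{AMYc}. We prove what we need from these sources. The results that we quote are the Wirtinger presentation, the correspondence between diagrams and Gauss diagrams, and general position for curves and surfaces in $4$--manifolds.

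\section{Welded links and their reduced peripheral systems}

All links have $n$ ordered and oriented components. In a group, we write $a^g=g^{-1}ag$.

\subsection{Welded links and w-graphs}

A \emph{welded diagram} is a link diagram which may have virtual crossings besides the classical ones. \emph{Welded links} are classes of such diagrams under planar isotopy and the following moves: the Reidemeister moves R1, R2, R3; their purely virtual versions; the mixed move, where a strand with only virtual crossings passes across a classical crossing; and the OC move, where a strand passes over a virtual crossing. The \emph{self-virtualization} move SV turns a classical crossing of a component with itself into a virtual crossing. Together, all these moves generate the \emph{$\sv$--equivalence}, denoted by $\sim$.

The \emph{Gauss diagram} of a welded diagram consists of the $n$ parametrizing circles, with a signed arrow for each classical crossing. The tail of the arrow is on the overpass and its head is on the underpass. Every such collection of arrows comes from a welded diagram, which is unique up to virtual and mixed moves \cite{GPV,Kauffman}. On Gauss diagrams, OC exchanges adjacent tails, R2 creates or cancels two arrows of opposite signs with adjacent heads and adjacent tails, and SV erases an arrow with both ends on one circle.

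The following objects are the cyclic w-graphs of \cite{AMYg}.

\begin{defi}
A \emph{w-graph} is a union of $n$ oriented circles $C_1,\dots,C_n$, each divided into edges by a finite nonempty set of vertices, where each edge is labelled by an element of the free group $F$ on all the vertices. We write $a\xrightarrow{w}b$ for an edge from $a$ to $b$ with label $w$.
\end{defi}

A w-graph describes a welded link. Spell each label along its edge, and replace each letter $a^\e$ by the head of an arrow of sign $\e$ whose tail is next to the vertex $a$. The order of the tails next to a vertex is irrelevant by OC, and the spelling is irrelevant by R2. Conversely, a welded diagram is described by the w-graph having one vertex on each of its arcs, an arc running from one classical underpass to the next.

\begin{lemma}\label{lem:moves}
The following operations on a w-graph, and their inverses, preserve its $\sv$--class:
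\begin{itemize}
\item[(a)] subdividing an edge $a\xrightarrow{uv}b$ into $a\xrightarrow{u}c\xrightarrow{v}b$, where $c$ is a new vertex;
\item[(b)] inserting a letter $a^{\pm1}$ in a label on $C_i$, where $a$ is a vertex of $C_i$;
\item[(c)] replacing a letter $b^\e$ by $u^{-1}a^\e u$ in a label on $C_i$, where $a\xrightarrow{u}b$ is an edge of another circle.
\end{itemize}
\end{lemma}

\begin{proof}
Operation (a) leaves the Gauss diagram unchanged, and (b) is an SV move. By subdividing, it suffices to treat (c) when $u$ has at most one letter. If $u=1$, it follows from OC. If $u=c^\eta$, use OC to put the tail of the arrow $b^\e$ just after the head of the arrow $c^\eta$. The Gauss diagram is then realized by a welded diagram containing the left-hand picture below. It is drawn for $\e=\eta=1$; the other signs are obtained by reversing the vertical strands.
\[
\begin{tikzpicture}[thick,scale=.85]
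\draw (-1.5,0) node[left]{$a$} -- (-.12,0);
\draw[->] (.12,0) -- (1.5,0) node[right]{$b$};
\draw[->] (0,1) node[above]{$c$} -- (0,-1);
\draw (.8,-1) -- (.8,-.12);
\draw[->] (.8,.12) -- (.8,1);
\node at (3,0) {$\longleftrightarrow$};
\begin{scope}[xshift=6cm]
\draw (-1.5,0) node[left]{$a$} -- (-.12,0);
\draw[->] (.12,0) -- (1.5,0) node[right]{$b$};
\draw[->] (0,1) node[above]{$c$} -- (0,-1);
\draw[rounded corners] (.8,-1) -- (.8,-.55) -- (.12,-.55);
\draw[rounded corners] (-.12,-.55) -- (-.8,-.55) -- (-.8,-.12);
\draw[rounded corners] (-.8,.12) -- (-.8,.55) -- (-.12,.55);
\draw[->,rounded corners] (.12,.55) -- (.8,.55) -- (.8,1);
\end{scope}
\end{tikzpicture}
\]
Moves R2 and R3 lead to the right-hand picture, where the lowest strand reads $c^{-\eta}a^\e c^\eta$.
\end{proof}

\subsection{Reduced peripheral systems}

\begin{defi}
Let $G$ be a group normally generated by elements $\mu_1,\dots,\mu_n$, called \emph{meridians}. The \emph{reduced group} $\nR G$ is the largest quotient of $G$ in which the normal closure $N_i$ of each $\mu_i$ is abelian. If elements $\lambda_1,\dots,\lambda_n$, called \emph{longitudes}, are also given, the \emph{reduced peripheral system} is
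\[
\big(\nR G,\{(\mu_i,\lambda_iN_i)\}_i\big).
\]
Two such systems are \emph{equivalent} if there are an isomorphism $\psi\colon\nR G'\to\nR G$ and elements $g_i\in\nR G$ such that $\psi(\mu_i')=\mu_i^{g_i}$ and $\psi(\lambda_i')\in\lambda_i^{g_i}N_i$ for all $i$.
\end{defi}

The group $G(\Gamma)$ of a w-graph $\Gamma$ is the quotient of $F$ by the relations $b=a^w$, one for each edge $a\xrightarrow{w}b$. We take for $\mu_i$ a base vertex on $C_i$, and for $\lambda_i$ the product of the labels around $C_i$, starting from $\mu_i$. Another base vertex gives a conjugate pair $(\mu_i,\lambda_i)$. The vertices of a circle are all conjugate, so $\nR G(\Gamma)$ is obtained from $G(\Gamma)$ by making every vertex $a$ commute with $a^g$ for every $g\in F$. Subdividing an edge is a Tietze transformation, and changes none of these data.

For the w-graph of a classical diagram, this is the Wirtinger presentation of the link group, and $\lambda_i$ is the preferred longitude up to a power of $\mu_i$. We thus recover Milnor's reduced peripheral system.

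We shall use the following well-known fact twice.

\begin{lemma}\label{lem:gen}
The group $\nR G$ is generated by $\mu_1,\dots,\mu_n$.
\end{lemma}

\begin{proof}
Let $H_k$ be the subgroup generated by $\mu_1,\dots,\mu_n$ and $N_1,\dots,N_k$, so that $H_n=\nR G$. Suppose that $H_k=\nR G$ for some $k\geq1$, that is, $\nR G=N_kH_{k-1}$. As $N_k$ centralizes $\mu_k$, every conjugate of $\mu_k$ is of the form $\mu_k^h$ with $h\in H_{k-1}$, and so lies in $H_{k-1}$. Hence $H_{k-1}=\nR G$. By descending induction, $H_0=\nR G$.
\end{proof}

\section{The diagrammatic characterization}

We prove the implication $\mathrm{i}\Rightarrow\mathrm{ii}$ for all welded links.

\begin{theo}\label{thm:welded}
Welded diagrams with equivalent reduced peripheral systems are $\sv$--equivalent.
\end{theo}

The theorem is a consequence of the next lemma.

\begin{lemma}[Relabelling]\label{lem:relabel}
Let $\Gamma$ be a w-graph, and let $e$ be an edge of $C_i$ with label $w$. Suppose that $w'\in F$ has the same image as $w$ in $\nR G(\Gamma)/N_i$. Then relabelling $e$ by $w'$ changes neither the $\sv$--class of $\Gamma$, nor the quotient $\nR G(\Gamma)$ of $F$, nor the cosets $\lambda_jN_j$.
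\end{lemma}

\begin{proof}
Write $\Gamma_v$ for the w-graph in which $e$ is labelled by $v$. The group $\nR G(\Gamma_v)/N_i$ is the quotient of $F$ by the relations
\begin{enumerate}
\item $a=1$, for each vertex $a$ of $C_i$;
\item $b=a^u$, for each edge $a\xrightarrow{u}b$ outside $C_i$;
\item $a=a^h$, for each vertex $a$ outside $C_i$ and each $h=a^g$ with $g\in F$.
\end{enumerate}
Indeed, all the other relations follow from (1). This list does not depend on $v$.

Consequently $w'w^{-1}$ lies in $N_i$ both in $\nR G(\Gamma_w)$ and in $\nR G(\Gamma_{w'})$. It therefore commutes with the initial vertex $x$ of $e$, so that $x^{w'}=x^w$ in both groups. Each group thus satisfies the defining relations of the other, and they are the same quotient of $F$. The only longitude affected is $\lambda_i$, and it is unchanged modulo $N_i$.

For $r,s\in F$, write $r\equiv s$ if $\Gamma_{prq}\sim\Gamma_{psq}$ for all $p,q\in F$. This equivalence relation is compatible with multiplication. To show that $w\equiv w'$, it is therefore enough to check that $\equiv$ satisfies (1), (2) and (3). The first two are operations (b) and (c) of Lemma \ref{lem:moves}.

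For (3), subdivide the edge leaving $a$ so as to create an edge $a\xrightarrow{1}c$. By (b), the label of this new edge can be switched at will between $1=g^{-1}g$ and $h=g^{-1}ag$. While it is $1$, use (c) to change the label of $e$ from $paq$ to $pcq$. Switch it to $h$, and use (c) to change $pcq$ to $pa^hq$. Finally, switch it back to $1$ and erase $c$. Thus $a\equiv a^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:welded}]
Let $\Gamma$ and $\Gamma'$ be the w-graphs of the two diagrams. Identify their reduced groups so that $\mu_i'=\mu_i^{g_i}$ and $\lambda_i'N_i=\lambda_i^{g_i}N_i$, where each $g_i$ is a word in the vertices of $\Gamma$. In $\Gamma$, write the label $w$ of the edge leaving $\mu_i$ as $g_i\cdot g_i^{-1}w$, subdivide accordingly, and take the new vertex as base vertex. This conjugates $\mu_i$ and $\lambda_i$ by $g_i$. We may therefore assume that $\mu_i'=\mu_i$ and $\lambda_i'N_i=\lambda_iN_i$ for all $i$.

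By Lemma \ref{lem:gen}, there is a word $\ell_i$ in $\mu_1,\dots,\mu_n$ which represents an element of this common coset. Let $\Lambda$ be the w-graph whose $i$th circle has a single vertex $\mu_i$ and a single edge, labelled by $\ell_i$.

By Lemmas \ref{lem:gen} and \ref{lem:relabel}, we can replace the labels of $\Gamma$, one at a time, by words in the base vertices which are equal to them in the reduced group. The other vertices then occur in no label, and we erase them. Each $C_i$ now has a single edge, whose label represents $\lambda_i$. By Lemma \ref{lem:relabel}, we can replace these labels, one at a time, by the words $\ell_i$. Hence $\Gamma\sim\Lambda$. The same argument gives $\Gamma'\sim\Lambda$.
\end{proof}

\section{The topological characterization}

It remains to prove $\mathrm{ii}\Rightarrow\mathrm{iii}$ and $\mathrm{iii}\Rightarrow\mathrm{i}$. We write $S^4=(\R^2\times\R^2)\cup\{\infty\}$, and $\Delta_r$ for the closed disk of radius $r$ centred at the origin of $\R^2$.

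\subsection{Ribbon solid tori}

We consider immersions in $S^4$ of $n$ ordered solid tori. Each solid torus is oriented and has a directed core, and reparametrizations preserving these data are allowed. The singularities admitted in \cite{AM} are disks near which, in suitable coordinates, the sheets are as follows.
\begin{itemize}
\item Type $0$: $\alpha\times\Delta_2$ and $\beta\times\Delta_1$, where the plane arcs $\alpha$ and $\beta$ cross transversally at one point.
\item Type $2$: the same, with a quadratic tangency in place of the crossing.
\item Type $3$: $\alpha\times\Delta_2$, $\beta\times\Delta_1$ and $\gamma\times\Delta_{1/2}$, for three pairwise transverse arcs through one point.
\item Type SV: $\big((-\infty,0]\times\{0\}\big)\times\R^2$ and $\big(\{0\}\times\R\big)\times\Delta_1$, both sheets belonging to the same solid torus.
\end{itemize}

\begin{defi}
\emph{Ribbon solid tori} are immersed solid tori whose singularities all have type $0$. A \emph{ribbon link-homotopy} is a path of immersed solid tori in which, at each time, the singularities have types among $0,2,3$, or types among $0$ and SV.
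\end{defi}

Place a link $L$ in $\R^2\times(0,\infty)$ so that its projection to $\R^2$ is a diagram. Spinning $L$ around $\R^2$, together with the segments joining it to its projection, produces the ribbon solid tori
\[
\Spun^\bullet(L)=\bigcup_{(p,r)\in L}\{p\}\times\Delta_r .
\]
They carry the product orientation, and their cores are directed by $L$.

\subsection{From diagrams to solid tori}\label{sec:tube}

Let $D$ be a welded diagram in the first factor $\R^2$. Around each classical crossing take a small disk $U$, which meets $D$ in an overpass $\alpha$ and an underpass $\beta$. In the second factor take round disks $\Delta_\beta\subset\Delta_\alpha\subset\Delta$, each in the interior of the next. Place the \emph{wide tube} $\alpha\times\Delta_\alpha$ and the \emph{narrow tube} $\beta\times\Delta_\beta$, with their product orientations, in the ball $U\times\Delta$. Outside these balls, join the ends as $D$ prescribes by disjoint embedded tubes $[0,1]\times\Delta_1$ extending the orientations. A component with no classical crossing gives an embedded solid torus. Call the result $\Tube^\bullet(D)$.

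Up to isotopy, it does not depend on the choices. Any two choices of the balls and their contents are ambient isotopic. The connecting tubes can be shrunk towards their cores, and a thin oriented tube is determined by its core and by its positive unit normal field along the core. The cores are unique up to isotopy, since they form a $1$--manifold with prescribed ends in a simply connected $4$--manifold. The normal fields are unique up to homotopy, since they are loops, or paths with prescribed ends, in $S^2$.

If $D$ is the diagram of a link $L$, whose height we may take locally constant near the crossings, then $\Spun^\bullet(L)$ is one of the choices for $\Tube^\bullet(D)$. The next statement therefore gives $\mathrm{ii}\Rightarrow\mathrm{iii}$.

\begin{prop}\label{prop:tube}
If $D\sim D'$, then $\Tube^\bullet(D)$ and $\Tube^\bullet(D')$ are ribbon link-homotopic.
\end{prop}

\begin{proof}
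Planar isotopies induce isotopies. Virtual and mixed moves alter neither the classical crossings nor the way they are connected, so they have no effect.

For a move R2, R3 or OC supported in a disk $U$, choose the solid tori to meet $U\times\Delta_3$ in one product $(\text{strand})\times(\text{disk})$ for each strand. For R2 and R3, use concentric disks whose radii decrease from the top strand to the bottom one. For OC, use $\Delta_2$ for the top strand, and two disjoint disks in its interior for the other two. Now perform the move in the first factor. All singularities keep type $0$, except for one of type $2$ during R2 and one of type $3$ during R3.

For SV, write the ball at the crossing as $W\times[-1,1]$, where $W=W\times\{0\}$ is the $3$--ball $\alpha\times\Delta$. The wide tube $A$ lies in $W$, and the narrow tube is $\delta_0\times[-1,1]$ for a disk $\delta_0$ in the interior of $A$. Choose an isotopy $(\delta_s)_{s\in[0,1]}$ of this disk in the interior of $W$ which first makes it parallel to a small disk of $\partial A$, staying inside $A$, and then pushes it out of $A$ through parallel copies. Let $\chi\colon[-1,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $\pm1$. At time $s$, replace the narrow tube by
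\[
\bigcup_{y\in[-1,1]}\delta_{s\chi(y)}\times\{y\}.
\]
It meets $A$ in $\delta_s\cap A$. The singularity has type $0$ until the instant when $\delta_s\subset\partial A$, has type SV at that instant, and then disappears. The two tubes end up embedded and disjoint, so we have reached a choice for $\Tube^\bullet$ of the virtualized diagram.

Finally, R1 is a combination of SV and a virtual move.
\end{proof}

\subsection{Link-homotopy of the boundary tori}

Let $T=T_1\sqcup\dots\sqcup T_n$ be a union of oriented tori, with a free homotopy class of loops $\gamma_i$ fixed on each $T_i$. Let $f\colon T\to S^4$ be a self-transverse immersion such that the images $f(T_i)$ are disjoint. Represent $\gamma_i$ by a loop avoiding the double points, and join a push-off of its image to the base point by a path. This gives a longitude $\lambda_i$ in $\pi_1(S^4\setminus f(T))$ and, using the same path, a positive meridian $\mu_i$ of $f(T_i)$. The meridians normally generate the group, so we obtain a reduced peripheral system $\mathcal P(f)$.

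It is well defined up to equivalence. Another path conjugates the pair $(\mu_i,\lambda_i)$. Moreover, killing $\mu_i$ gives the group of the complement of the other tori, in which $\lambda_i$ is represented by $f\circ\gamma_i$ itself. So $\lambda_iN_i$ does not depend on the push-off, and is unchanged by a homotopy of $\gamma_i$ during which the path is dragged along.

\begin{prop}\label{prop:inv}
If two such immersions $f$ and $f'$ are homotopic through maps under which the $T_i$ have disjoint images, then $\mathcal P(f)$ and $\mathcal P(f')$ are equivalent.
\end{prop}

\begin{proof}
We use general position in the following form \cite[Ch.~1]{FQ}: after an arbitrarily small perturbation, a homotopy between self-transverse immersions of a closed surface in a $4$--manifold is a finite sequence of isotopies, finger moves, Whitney moves and cusp homotopies. Each of the last three takes place in a $4$--ball $B$ whose preimage consists of one or two properly immersed disks, and leaves the map unchanged outside the interiors of these disks.

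A small perturbation keeps the images of the tori disjoint. So we may assume that $f$ and $f'$ differ by one such move, and that its disks lie in a single torus $T_i$. Put
\[
E=S^4\setminus\big(f(T)\cup\operatorname{int}B\big),\qquad Q=B\setminus f(T),\qquad P=E\cap Q=\partial B\setminus f(T).
\]
Take the base point in $P$, the loops $\gamma_j$ away from the disks, and all paths in $E$. Removing the disks does not disconnect $T_i$, so for every $j$ all positive meridians of $f(T_j)$ in $E$ are conjugate to $\mu_j$ in $\pi_1(E)$. In particular, the $\mu_j$ normally generate $\pi_1(E)$. We claim that the map
\[
\iota\colon\nR\pi_1(E)\longrightarrow\nR\pi_1(E\cup Q)
\]
induced by inclusion is an isomorphism. This suffices, because $E$ and its elements $\mu_j,\lambda_j$ are the same for $f$ and for $f'$.

The space $P$ is a classical link complement, and its group is generated by meridians of $f(T_i)$. The map $\pi_1(P)\to\nR\pi_1(E)$ therefore takes values in the abelian group $N_i$, and factors through $H_1(P)$. Now the map $\pi_1(P)\to H_1(P)$ extends to $\pi_1(Q)$, by taking linking numbers with the disks in $B$. By van Kampen's theorem, the projection $\pi_1(E)\to\nR\pi_1(E)$ thus extends to $\pi_1(E\cup Q)$. The extension sends each $\mu_j$ to $\mu_j$, so it descends to $\nR\pi_1(E\cup Q)$. By Lemma \ref{lem:gen}, it is inverse to $\iota$.
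\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm:welded} gives $\mathrm{i}\Rightarrow\mathrm{ii}$, and Proposition \ref{prop:tube} gives $\mathrm{ii}\Rightarrow\mathrm{iii}$.

Assume iii, and let $f_t$ be the restriction of the ribbon link-homotopy to the boundaries of the solid tori. The boundaries of the sheets are disjoint at singularities of types $0$, $2$ and $3$, and type SV involves a single solid torus. So distinct tori have disjoint images under every $f_t$. On the $i$th torus, fix a loop $\gamma_i$ which is homotopic in the solid torus to the directed core. By Proposition \ref{prop:inv}, $\mathcal P(f_0)$ and $\mathcal P(f_1)$ are equivalent.

We identify these systems as in Artin's computation \cite{Artin}. Let $H=\R^2\times[0,\infty)$, and define $\rho\colon\R^2\times\R^2\to H$ by $\rho(p,z)=(p,|z|)$. The image of $f_0$ is $\rho^{-1}(L)$. Its complement in $\R^4$ is obtained from $(H\setminus L)\times S^1$ by collapsing the circles over $\partial H$, so $\rho$ induces an isomorphism
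\[
\pi_1\big(S^4\setminus\rho^{-1}(L)\big)\cong\pi_1(H\setminus L)=\pi_1(S^3\setminus L).
\]
For the appropriate orientation of $S^4$, which does not depend on $L$, it sends positive meridians to positive meridians. Whatever the choice of $\gamma_i$, the loop $\rho\circ f_0\circ\gamma_i$ has degree one on the $i$th component of $L$, so $\lambda_i$ is sent to a longitude of this component, based by the same path as the meridian. Hence $\mathcal P(f_0)$ is the reduced peripheral system of $L$. Likewise $\mathcal P(f_1)$ is that of $L'$, and i follows.
\end{proof}

\begin{remark}
Theorem \ref{thm:welded} and Propositions \ref{prop:tube} and \ref{prop:inv} do not assume that the links are classical. For any welded diagram $D$, the group, meridians and longitudes of the boundary of $\Tube^\bullet(D)$ are known to be those of $D$ \cite{Satoh,Winter,AMYg}. With this fact in place of Artin's computation, the same proof gives the welded form of the Main Theorem, also due to \cite{AM}, in which $\Tube^\bullet$ replaces $\Spun^\bullet$.
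\end{remark}

\end{document}
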